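\documentclass[letterpaper, DIV=17]{scrartcl}

\usepackage{amssymb, amsthm, mathtools}
\usepackage[square,sort,comma,numbers]{natbib}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{hyperref}

\setkomafont{disposition}{\normalfont\bfseries}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\calN}{\mathcal N}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}

\begin{document}
\title{An Elementary Approach to Normality Preserving Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Manai's classification of the $C^2$ maps which
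preserve normality, either in a fixed base or in all bases. It includes the
converse of Wall's theorem and the extension of Rauzy's theorem to absolutely
normal numbers. The original proof combines a Markov chain argument and a
sparse perturbation with theorems of Hochman--Shmerkin and Baker--Banaji.
We replace all four by one second moment estimate for a random number $Y$ with
biased digits. The main observation is that, for a $C^1$ function $g$, the
number $g(Y)$ is almost surely absolutely normal on the event that $g'(Y)$ is
irrational. We also shorten the construction of a non-affine normality
preserving $C^{1,1}$ diffeomorphism.
\end{abstract}

\smallskip
\noindent\textbf{Keywords.} Normal numbers; normality preserving maps;
deterministic numbers; Bernoulli measures; second moment method.\\
\noindent\textbf{MSC}: Primary 11K16; \, Secondary 42A38, 60F15.

\section{Introduction}

By a theorem of Borel, the real numbers which fail to be normal in some base
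form a Lebesgue null set~\cite{Borel09}. Much is known about how this null set
depends on the base~\cite{Cass59,Schmidt1960} and about which fractal measures
charge it~\cite{ABS22,ARW21,HS15}; see~\cite{Algom25,Bug12} for surveys.
Manai~\cite{Manai26} recently determined all $C^2$ maps which send normal
numbers to normal numbers. His proof draws on deep results about fractal
measures. The purpose of this work is to prove the classification without them.

Let us fix the terminology. A real number is \emph{$b$-normal}, for an integer
$b\ge2$, if each block of $k$ digits has limiting frequency $b^{-k}$ in its
base-$b$ expansion, for every $k$. These numbers form the set $\calN_b$, and
the elements of
\[
 \calN:=\bigcap_{b\ge2}\calN_b
\]
are called \emph{absolutely normal}. Preservation is always meant in the
forward direction unless stated otherwise.

We begin with multiplication. Rational factors were treated by Wall, and
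irrational factors by Dayan, Ganguly and Weiss.

\begin{theorem}[Wall \cite{Wall49} and Dayan--Ganguly--Weiss \cite{DGW24}]
\label{thm:mult}
For $\gamma\in\R$ and any integer $b\ge2$,
\[
 \gamma\calN_b\subseteq\calN_b
 \quad\Longleftrightarrow\quad
 \gamma\calN\subseteq\calN
 \quad\Longleftrightarrow\quad
 \gamma\in\Q\setminus\{0\}.
\]
\end{theorem}

The proofs in~\cite{DGW24,Manai26} identify the stationary measure of a random
walk on the torus, and reach the other bases through the work of Hochman and
Shmerkin~\cite{HS15}. In Section~\ref{sec:mult} we obtain the theorem from
Proposition~\ref{prop:key}, which is also the only probabilistic input for the
next two results.

For translations, the relevant sets are
\[
 \calD_b:=\{a\in\R:\ \calN_b+a\subseteq\calN_b\},\qquad
 \calD:=\{a\in\R:\ \calN+a\subseteq\calN\}.
\]
Rauzy~\cite{Rauzy76} showed that $\calD_b$ consists of the completely
deterministic numbers in base $b$. The absolutely normal case reduces to his
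theorem by the following result.

\begin{theorem}[Manai \cite{Manai26}]\label{thm:add}
We have $\calD=\bigcap_{b\ge2}\calD_b$. Moreover, $\calN_b+a=\calN_b$ for
$a\in\calD_b$, and $\calN+a=\calN$ for $a\in\calD$.
\end{theorem}

Manai's idea is to add one random number to both a normal and a nonnormal
number. He makes it sparse enough, depending on the nonnormal number, to leave
the failure of normality intact. We use instead a fixed random number whose
Fourier transform has no zeros. The proof then takes a few lines; see
Section~\ref{sec:add}.

The main theorem is the classification of smooth maps. We state it with an
additional equivalent condition, (ii), which lets us treat $\calN_b$ and
$\calN$ at the same time.

\begin{theorem}[Manai \cite{Manai26}]\label{thm:main}
Let $f$ be twice continuously differentiable on a nonempty open interval $I$.
For each integer $b\ge2$, the following are equivalent:
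\begin{enumerate}[(i)]
\item $f(\calN_b\cap I)\subseteq\calN_b$;
\item $f(\calN\cap I)\subseteq\calN_b$;
\item $f$ is a constant in $\calN_b$, or $f(x)=ax+c$ with
      $a\in\Q\setminus\{0\}$ and $c\in\calD_b$.
\end{enumerate}
Furthermore, $f(\calN\cap I)\subseteq\calN$ holds exactly when $f$ is a
constant in $\calN$, or $f(x)=ax+c$ with $a\in\Q\setminus\{0\}$ and
$c\in\calD=\bigcap_{b\ge2}\calD_b$.
\end{theorem}

In~\cite{Manai26}, non-affine maps are excluded by the polynomial Fourier decay
of curved images of self-similar measures, as proved by Baker and
Banaji~\cite{BB25} following~\cite{Kaufman84,MS18}. Irrational slopes require a
separate argument there. We observe that the two cases are the same: a strictly
monotone derivative is irrational outside a countable set, and irrationality of
the derivative at a random point is all that is needed. The proof is in
Section~\ref{sec:C2}.

Finally, we revisit the example which shows that a Lipschitz derivative is not
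enough for this rigidity.

\begin{theorem}[Manai \cite{Manai26}]\label{thm:C11}
Some non-affine increasing diffeomorphism $f$ of $\R$, with $f'$ and
$(f^{-1})'$ globally Lipschitz, satisfies $f(\calN_b)\subseteq\calN_b$ for all
integers $b\ge2$, and therefore $f(\calN)\subseteq\calN$.
\end{theorem}

In Section~\ref{sec:C11} we keep Manai's ansatz for $f^{-1}$ and replace his
localized corrections by the Gram--Schmidt process.

Our probabilistic method has clear predecessors. Comparing an orbit with its
conditional expectations is an idea of Hochman and Shmerkin~\cite{HS15}. The
matching of scales in Lemma~\ref{lem:weyl} and the subsequent average over an
irrational rotation follow Hochman's proof of Host's theorem~\cite{Hochman22}.
Algom, Rodriguez Hertz and Wang~\cite{ARW21} used such a comparison for
self-similar measures whose Fourier transform vanishes at infinity. Our measure
lacks this property. The point here is that decay along a single geometric
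progression, selected by the derivative, suffices even in the base of the
measure itself. We do not invoke any result from these papers. The proofs use
only Borel's theorem and the textbook facts listed at the start of the next
section.

\section{Multiplicative operations}\label{sec:mult}

Write $e(t):=\exp(2\pi it)$, let $\{t\}$ be the fractional part of $t$, and let
$\|t\|$ be its distance to $\Z$. We need the following classical facts;
see~\cite{Bug12,Wall49,Weyl1916}. Weyl's criterion says that $x\in\calN_m$ if
and only if
\[
 A_N^{(m)}(h;x):=\frac1N\sum_{n=0}^{N-1}e(hm^nx)\longrightarrow0
 \qquad\text{for all }h\in\Z\setminus\{0\}.
\]
For irrational $\theta$, the sequence $\{n\theta\}$ is equidistributed in
$[0,1]$. Wall's theorem says that $r+s\calN_b=\calN_b$ for rational $r$ and
$s\ne0$, so the same is true of $\calN$. Lastly, passing to a power of the base
does not affect normality, and hence
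\begin{equation}\label{eq:dependent}
 \calN_m=\calN_b\qquad\text{if }\ \log m/\log b\in\Q.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:mult}: the probabilistic model}

Fix an integer $b\ge2$. Let $D_1,D_2,\ldots$ be independent, with
$\Prob(D_j=0)=2/3$ and $\Prob(D_j=1)=1/3$, and set
\[
 Y:=\sum_{j=1}^\infty D_jb^{-j}\in[0,1].
\]
The law $\mu$ of $Y$ has no atoms, because every digit sequence has probability
zero and a number has at most two expansions. By independence,
\begin{equation}\label{eq:product}
 \widehat\mu(t):=\E\,e(tY)=\prod_{j=1}^\infty\Phi(tb^{-j}),
 \qquad \Phi(s):=\frac{2+e(s)}3.
\end{equation}

\begin{prop}\label{prop:key}
Let $g\in C^1([0,1])$ and $u\in\R$.
\begin{enumerate}[(a)]
\item Almost surely, $g'(Y)\notin\Q$ implies $g(Y)\in\calN$.
\item If $u\in\calN_b$, then $u+Y\in\calN$ almost surely.
      If $u\notin\calN_b$, then $u+Y\notin\calN_b$ almost surely.
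\end{enumerate}
In particular, taking $u=0$, we have $Y\notin\calN_b$ almost surely.
\end{prop}

Several parts of this statement are known by other methods. Normality in the
bases multiplicatively independent of $b$ is proved for $C^1$ diffeomorphisms
in~\cite{ABS22,HS15}. In base $b$, the affine case of (a) and the first half of
(b) are contained in~\cite{DGW24}. We apply the proposition before proving it.

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Both inclusions hold for non-zero rational $\gamma$ by Wall's theorem, and both
fail for $\gamma=0$. For irrational $\gamma$, Proposition~\ref{prop:key} with
$g(t)=t/\gamma$ shows that almost surely $x:=Y/\gamma$ lies in $\calN$ while
$\gamma x=Y$ is not in $\calN_b$. So both inclusions fail.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

We need two properties of $\widehat\mu$. The second is essentially
\cite[Lemma~2.2]{Manai26}, and we include its proof.

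\begin{lemma}\label{lem:fourier}
The function $\widehat\mu$ has no real zeros. If $t$ is irrational, then
$\widehat\mu(b^Lt)\to0$ as the integer $L$ tends to infinity.
\end{lemma}

\begin{proof}
The product~\eqref{eq:product} is non-zero since $|\Phi|\ge1/3$ and
$\sum_j|1-\Phi(tb^{-j})|<\infty$. As $|\Phi|\le1$, it also gives
\[
 |\widehat\mu(b^Lt)|\le\prod_{j=0}^{L-1}|\Phi(b^jt)|.
\]
For irrational $t$ the distances $\|b^jt\|$ are positive, and
$\|b^{j+1}t\|=b\|b^jt\|$ whenever $\|b^jt\|<1/(2b)$. Thus
$\|b^jt\|\ge1/(2b)$ for infinitely many $j$. Since
$|\Phi(s)|^2=(5+4\cos2\pi s)/9$, each such $j$ contributes a factor of at most
$|\Phi(1/(2b))|<1$.
\end{proof}

The next lemma evaluates the Weyl averages of $g(Y)$ in an arbitrary base $m$.
In the $n$th term we freeze the digits of $Y$ down to a scale comparable to
$m^{-n}$, on which $g$ is nearly affine, and integrate out the others. Put
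\[
 Y_k:=\sum_{j=1}^kD_jb^{-j},\qquad \calF_k:=\sigma(D_1,\ldots,D_k)
 \qquad(k\ge0),
\]
so that $Y\in[Y_k,Y_k+b^{-k}]\subseteq[0,1]$.

\begin{lemma}\label{lem:weyl}
Let $g\in C^1([0,1])$, and let $m\ge2$, $h\ne0$ and $L\ge0$ be integers. Set
\[
 \theta:=\frac{\log m}{\log b},\qquad
 k_n:=\max\{\lfloor n\theta\rfloor-L,\,0\},\qquad
 t_n:=m^nb^{-k_n}.
\]
Then almost surely, as $N\to\infty$,
\begin{equation}\label{eq:main}
 A_N^{(m)}(h;g(Y))
 =\frac1N\sum_{n=0}^{N-1}e\bigl(hm^ng(Y_{k_n})\bigr)\,
      \widehat\mu\bigl(ht_ng'(Y)\bigr)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Note that $t_n\le b^{L+1}$. Define
\[
 X_n:=e(hm^ng(Y)),\qquad Z_n:=\E[X_n\mid\calF_{k_n}],\qquad
 W_n:=X_n-Z_n,\qquad S_N:=\sum_{n=0}^{N-1}W_n.
\]
We first show that $S_N/N\to0$ almost surely. For $j\le n$, the variable
$V:=e(hm^jg(Y_{k_n}))-Z_j$ is $\calF_{k_n}$-measurable, so
$\E[W_n\overline V]=0$. Moreover,
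\[
 |W_j-V|\le2\pi|h|m^j\,|g(Y)-g(Y_{k_n})|\le Cm^{j-n},
 \qquad C:=2\pi|h|b^{L+1}\max|g'|.
\]
Since $|W_n|\le2$, we get $|\E[W_n\overline{W_j}]|\le2Cm^{j-n}$, and summation
gives $\E|S_N|^2\le6CN$. Hence $\sum_\ell|S_{\ell^2}/\ell^2|^2$ has finite
expectation, and $S_{\ell^2}/\ell^2\to0$ almost surely. This suffices, because
$|S_N-S_{\ell^2}|\le4\ell$ for $\ell^2\le N<(\ell+1)^2$.

We now compute $Z_n$. Write $k=k_n$. The variable $b^k(Y-Y_k)$ has law $\mu$
and is independent of $\calF_k$, so
\[
 Z_n=\int e\bigl(hm^ng(Y_k+b^{-k}y)\bigr)\,d\mu(y).
\]
If $\omega$ is the modulus of continuity of $g'$, the mean value theorem on
$[Y_k,Y_k+b^{-k}]$ yields, for all $y\in[0,1]$,
\[
 \bigl|m^ng(Y_k+b^{-k}y)-m^ng(Y_k)-t_ng'(Y)y\bigr|\le t_n\,\omega(b^{-k}).
\]
Therefore $Z_n$ differs from the $n$th summand in~\eqref{eq:main} by at most
$2\pi|h|b^{L+1}\omega(b^{-k_n})$, which tends to zero as $n\to\infty$.
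\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Almost surely, \eqref{eq:main} holds for all of the countably many triples
$(m,h,L)$. Fix such a realization and put $\gamma:=g'(Y)$. We have
$t_n=b^{L+\{n\theta\}}$ for all large $n$, and so, for every $L$,
\begin{equation}\label{eq:bound}
 \limsup_{N\to\infty}|A_N^{(m)}(h;g(Y))|
 \le\limsup_{N\to\infty}\frac1N\sum_{n=0}^{N-1}
       \bigl|\widehat\mu\bigl(b^Lh\gamma b^{\{n\theta\}}\bigr)\bigr|.
\end{equation}
The left side does not depend on $L$.

Suppose that $\gamma\ne0$ and $\theta\notin\Q$. By equidistribution, the right
side of~\eqref{eq:bound} equals
$\int_0^1|\widehat\mu(b^Lh\gamma b^s)|\,ds$. The number $h\gamma b^s$ is
irrational for all but countably many $s$. By Lemma~\ref{lem:fourier} and
dominated convergence, the integral tends to zero as $L\to\infty$. Thus
$g(Y)\in\calN_m$. Together with~\eqref{eq:dependent}, this proves that almost
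surely
\begin{equation}\label{eq:upgrade}
 g'(Y)\ne0\ \text{ and }\ g(Y)\in\calN_b
 \quad\Longrightarrow\quad g(Y)\in\calN.
\end{equation}

For (a), take $m=b$. The right side of~\eqref{eq:bound} is then
$|\widehat\mu(b^Lh\gamma)|$. If $\gamma\notin\Q$, it tends to zero as
$L\to\infty$ by Lemma~\ref{lem:fourier}. Hence $g(Y)\in\calN_b$,
and~\eqref{eq:upgrade} applies.

For (b), take $g(t)=u+t$, $m=b$ and $L=0$, so that $k_n=n$ and $t_n=1$. Since
$b^nY_n$ is an integer, \eqref{eq:main} reads
\[
 A_N^{(b)}(h;u+Y)=\widehat\mu(h)\,A_N^{(b)}(h;u)+o(1).
\]
As $\widehat\mu(h)\ne0$, almost surely $u+Y$ is $b$-normal if and only if $u$
is. Another application of~\eqref{eq:upgrade} finishes the proof.
\end{proof}

\section{Deterministic numbers and additive operations}\label{sec:add}

Let $\mathbf a$ be the sequence of base-$b$ digits of $\{a\}$ and let $\sigma$
be the shift. One calls $a$ \emph{completely deterministic in base $b$} if all
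weak limit points of $N^{-1}\sum_{n<N}\delta_{\sigma^n\mathbf a}$ have zero
entropy for $\sigma$. Rauzy's theorem~\cite{Rauzy76} states that this happens
if and only if $a\in\calD_b$. As in~\cite{Manai26}, it turns
Theorem~\ref{thm:add} into the statement that $\calD$ consists of the numbers
which are completely deterministic in every base. We quote it only for this
description; none of our proofs depends on it.

The following lemma says that membership in $\calD_b$ can be tested on
absolutely normal numbers alone.

\begin{lemma}\label{lem:test}
For $a\in\R$ and $b\ge2$, we have $\calN+a\subseteq\calN_b$ if and only if
$a\in\calD_b$.
\end{lemma}

\begin{proof}
Suppose that $\calN+a\subseteq\calN_b$, and let $u\in\calN_b$. By the first
half of Proposition~\ref{prop:key}(b), almost surely $u+Y\in\calN$, and hence
$(u+a)+Y\in\calN_b$. The second half, applied to $u+a$, now forces
$u+a\in\calN_b$. Thus $a\in\calD_b$. The converse holds because
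$\calN\subseteq\calN_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
The condition $a\in\calD$ means that $\calN+a\subseteq\calN_b$ for every $b$,
so Lemma~\ref{lem:test} gives $\calD=\bigcap_b\calD_b$. For the last assertion
we reflect, as in~\cite{Manai26}. If $S$ is $\calN_b$ or $\calN$, then $S=-S$.
Hence $S+a\subseteq S$ implies $S-a=-(S+a)\subseteq S$, and so $S+a=S$.
\end{proof}

\section{Normality preserving maps}

In both of the remaining proofs we follow~\cite{Manai26} in working with the
inverse of $f$.

\subsection{Proof of Theorem~\ref{thm:main}: the
\texorpdfstring{$C^2$}{C2} classification}\label{sec:C2}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Wall's theorem and the definition of $\calD_b$ show that (iii) implies (i), and
(i) clearly implies (ii). Assume (ii). We claim that $f'$ is a rational
constant.

Suppose not. Then there is a nonempty open interval $J\subseteq I$ on which
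$f'$ has no zero and is rational at no more than countably many points. Indeed,
if $f'$ is an irrational constant, take $J=I$. Otherwise the continuous
function $f''$ is non-zero somewhere, so $f'$ is strictly monotone on an
interval, which we shrink to avoid a possible zero of $f'$.

Pick rationals $r$ and $s>0$ with $[r,r+s]\subseteq f(J)$, and let
\[
 g(t):=(f|_J)^{-1}(r+st),\qquad t\in[0,1].
\]
This is an injective $C^1$ function, and $g'(t)=s/f'(g(t))$ is rational for at
most countably many $t$. Since $\mu$ has no atoms, $g'(Y)\notin\Q$ almost
surely. By Proposition~\ref{prop:key} and Wall's theorem, almost surely
\[
 g(Y)\in\calN\cap I\qquad\text{and}\qquad f(g(Y))=r+sY\notin\calN_b.
\]
This contradicts (ii) and proves the claim.

So $f(x)=ax+c$ with $a\in\Q$. If $a=0$, then $c\in\calN_b$ because
$\calN\cap I\neq\varnothing$. Let $a\ne0$. Given $y\in\calN$, choose $q\in\Q$
with $x:=(y+q)/a\in I$. Then $x\in\calN$, so $f(x)=y+q+c\in\calN_b$, and hence
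$y+c\in\calN_b$; here we used Wall's theorem twice. Lemma~\ref{lem:test} gives
$c\in\calD_b$, which proves (iii).

Finally, $f(\calN\cap I)\subseteq\calN$ says that (ii), or equivalently (iii),
holds for every $b$. Together with Theorem~\ref{thm:add}, this is the last
assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C11}: the
\texorpdfstring{$C^{1,1}$}{C1,1} example}\label{sec:C11}

Manai's ansatz is a map which is locally affine with rational coefficients
outside a compact set of absolutely normal numbers. It requires a density with
countably many rational moments. This is a matter of linear algebra.

\begin{lemma}\label{lem:moments}
Let $\psi_1,\psi_2,\ldots$ be bounded real functions which are linearly
independent in $L^2([0,1])$. There is a measurable $w:[0,1]\to[1/2,3/2]$ such
that $\int\psi_nw\in\Q$ for every $n$.
\end{lemma}

\begin{proof}
The Gram--Schmidt process gives bounded functions $v_n$ with $\int\psi_jv_n=0$
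for $j<n$ and $\int\psi_nv_n\ne0$. Since $\Q$ is dense, we can successively
choose real numbers $\varepsilon_n$ such that
\[
 |\varepsilon_n|\sup|v_n|\le2^{-n-1},\qquad
 \int\psi_n\Bigl(1+\sum_{j=1}^n\varepsilon_jv_j\Bigr)\in\Q.
\]
Set $w:=1+\sum_j\varepsilon_jv_j$. The series converges uniformly, and its
terms with $j>n$ contribute nothing to $\int\psi_nw$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C11}]
By Borel's theorem and inner regularity of the Lebesgue measure $\lambda$,
there is a compact set $K\subseteq\calN\cap(0,1)$ with $\lambda(K)>0$. Put
$K_x:=K\cap(-\infty,x)$. For each positive value taken by $\lambda(K_q)$,
$q\in\Q$, select one rational $q$ attaining it. The functions $\1_{K_q}(t)$ and
$t\1_{K_q}(t)$, for the selected $q$, are linearly independent in $L^2([0,1])$.
Indeed, in a nontrivial finite combination, the largest set $K_q$ involved has
a part of positive measure outside all the others. On that part the combination
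equals a non-zero affine function, which has at most one zero.

Let $w$ be the density which Lemma~\ref{lem:moments} provides for these
functions, and define
\[
 M(x):=\int_{K_x}w(t)\,dt,\qquad P(x):=\int_{K_x}tw(t)\,dt,\qquad
 g(x):=(1+M(x))\,x-P(x).
\]
Every $K_q$ with $q\in\Q$ is null or agrees with a selected set up to a null
set. Thus $M$ and $P$ are rational on $\Q$. They are locally constant on the
open set $\R\setminus K$, so they are rational there too.

By Fubini's theorem, $g(x)=x+\int_0^xM(y)\,dy$. Hence $g'=1+M$ is non-constant,
Lipschitz and at least $1$. It follows that $f:=g^{-1}$ is a non-affine
increasing diffeomorphism of $\R$, and that $f$ and $f'=1/(g'\circ f)$ are
Lipschitz.

Now let $b\ge2$, $x\in\calN_b$ and $y:=f(x)$. If $y\in K$, then $y\in\calN_b$
by the choice of $K$. Otherwise $x=(1+M(y))y-P(y)$ with rational $M(y)\ge0$ and
$P(y)$, and Wall's theorem gives $y\in\calN_b$.
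\end{proof}

\end{document}
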